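\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{{\cal H}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\jt}{\langle t\rangle}
\begin{document}
\title{Frequency-Resolved Sum Rules for an Electron in a Nearly Periodic Potential with Arbitrary Band Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known partial sum rules for an electron in a slowly modulated crystal give the total oscillator strength into an isolated band. I prove that the initial state and the local band structure also determine how this strength is distributed in frequency, down to a definite resolution. If $\ep$ is the ratio of the lattice constant to the modulation length, the resolution in a graded crystal is $\ep^{1/2}$ for arbitrary bands and $\ep^{2/3}$ for simple bands. In a uniform crystal with an applied potential it is $\ep^{2/3}$, finer than the Landau-Zener scale, however the bands touch or cross. The rules hold state by state, with error bounds in which none of the three thresholds can be lowered.
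\end{abstract}
\maketitle

Sum rules are among the few statements about an optical spectrum that require no knowledge of the excited states. They are especially useful in semiconductor nanostructures, where gates or composition gradients spoil the conservation of crystal momentum. For such {\it nearly periodic potentials} \cite{GK}, Geller found that the total oscillator strength from a given state into a given band is an average of the Bloch oscillator strength of the local crystal \cite{Geller}. He later added the second moment of the intraband peak \cite{Geller2}. These results assume simple, separated bands, which excludes degenerate valence bands, Dirac and Weyl points, and band inversions. They carry no error estimate, and they do not say where in a band the interband strength lies.

Here we remove these three restrictions. We first obtain the intraband rule with an error bound, and then replace the sum over a band by a sum over a narrow frequency window. Next we prove our principal result, a quantitative form of {\it spectroscopic stability}: a slowly varying applied potential leaves the spectrum of a stationary state equal to that of the perfect crystal at resolutions coarser than $\ep^{2/3}$, whatever the band structure. Finally, we show by examples that the thresholds are optimal, and we calculate an absorption line shape for a parabolic well.

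We set $\hbar=m=1$ and consider, in $d$ dimensions,
\begin{equation}
H=\tfrac12v^2+V(r,\ep r)+U(\ep r),\qquad v=p-A(\ep r).
\end{equation}
The crystal potential $V$ is lattice periodic in its first argument, and its second argument, $R=\ep r$, describes the grading. The functions $V$, $U$, $A$, and all their $R$ derivatives are bounded uniformly in $\ep$. The initial state is any normalized $\psi$ with
\begin{equation}
\|(H-E)\psi\|\le C\ep ,
\label{state}
\end{equation}
where $E$ lies in a bounded range. This includes all eigenstates in that range, as well as long-lived resonances. Constants denoted by $C$ depend only on these bounds, on the lattice, and on fixed cutoffs introduced below. They depend on a band gap only where one is explicitly assumed.

A transition from a bound state $\psi$ to a state $\beta$ of energy $E+\omega_\beta$ has oscillator strength $f^{ij}_\beta=2\,{\rm Re}\,\langle\psi|v^i|\beta\rangle\langle\beta|v^j|\psi\rangle/\omega_\beta$. For a real, smooth, compactly supported window $w$, put $g(\omega)=[w(\omega)-w(0)]/\omega$. The Thomas-Reiche-Kuhn rule gives
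\begin{equation}
S^{ij}[w]\equiv\sum_\beta f^{ij}_\beta\,w(\omega_\beta)
=w(0)\,\delta^{ij}+2\,{\rm Re}\,\langle v^i\psi|g(H-E)|v^j\psi\rangle .
\label{S}
\end{equation}
The last expression defines $S^{ij}[w]$ for every state obeying (\ref{state}).

Our tool is the Weyl calculus in the crystal-momentum representation. There $\psi$ is a function of $k$ whose values are periodic functions of a cell coordinate $y$, and $r=i\nabla_k$. We write $\hat a$ or $\Op(a)$ for the Weyl-ordered operator $a(k,i\ep\nabla_k)$, where the symbol $a(k,R)$ is an operator on the cell. Then $H=\Op(\cH)$, with
\begin{equation}
\cH=\cH_0+U(R),\qquad \cH_0=\tfrac12[k-i\nabla_y-A(R)]^2+V(y,R).
\end{equation}
The eigenvalues $E_n(k,R)$ and projectors $P_n(k,R)$ of $\cH_0$ make up the local band structure. For a nondegenerate band, the Bloch oscillator strengths $f^{ij}_{nn'}=2\,{\rm Re}\,v^i_{nn'}v^j_{n'n}/(E_{n'}-E_n)$ obey
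\begin{equation}
\sum_{n'\ne n}f^{ij}_{nn'}=\delta^{ij}-\partial_i\partial_jE_n ,\qquad \partial_i\equiv\partial/\partial k_i .
\label{Bloch}
\end{equation}

We say that a symbol has {\it scale} $\Lambda\ge1$ if its derivatives of each order $l\ge0$ are $O(\Lambda^l)$. Two standard theorems will be used \cite{Weyl}. The first is the Calder\'on-Vaillancourt bound,
\begin{equation}
\|\hat a\|\le C(1+\ep\Lambda^2)^{m_0},
\label{CV}
\end{equation}
where $m_0$ depends only on $d$. The second concerns symbols of scales $\Lambda$ and $\Lambda'$ with $\ep\Lambda\Lambda'\le1$. The symbol of $\hat a\hat a'$ is then given by the Moyal series, which begins with $aa'$ and a Poisson bracket term. The remainder after $l$ terms is $(\ep\Lambda\Lambda')^l$ times a symbol of scale $\max(\Lambda,\Lambda')$. In proving norm bounds we may let $k$ range over all of $\mathbb R^d$. The resulting operator is a direct integral of physical ones, which differ by a shift of the modulation relative to the lattice and depend continuously on that shift \cite{GMS}.

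It follows that, for a fixed smooth function $\varphi$ of compact support,
\begin{equation}
\varphi(H)=\Op[\varphi(\cH)]+O(\ep),\qquad v\,\varphi(H)=\Op[v\,\varphi(\cH)]+O(\ep).
\label{fc}
\end{equation}
Indeed, the product rule gives $(H-z)\,\Op[(\cH-z)^{-1}]=1+O(\ep)$, with a constant polynomial in $|z|$ and $1/|{\rm Im}\,z|$, and the Helffer-Sj\"ostrand formula \cite{Weyl} turns this into (\ref{fc}). The same argument applies to functions of a bounded Hermitian symbol. It also allows $\varphi$ to have a tail proportional to $1/(z-E)$, since subtracting a polynomial in a fixed resolvent makes the tail decay as fast as needed. Thus two products of such factors differ by $O(\ep)$ whenever their symbols have the same product. We call this {\it comparing symbols}.

Let $\chi$ be a smooth cutoff, supported in a bounded interval and equal to 1 near the range of $E-U(R)$. Let $\chi_2$ equal 1 near $E$, with support so small that $\chi(\cH_0)\chi_2(\cH)=\chi_2(\cH)$. By (\ref{state}), replacing $\psi$ by $\chi_2(H)\psi$ changes both $\psi$ and $v\psi$ by $O(\ep)$. For any fixed window, comparing symbols therefore gives
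\begin{equation}
S^{ij}[w]=w(0)\delta^{ij}+2\,{\rm Re}\,\big\langle\psi\big|\Op\big[\chi(\cH_0)v^ig(\cH-E)v^j\chi(\cH_0)\big]\big|\psi\big\rangle+O(\ep).
\label{coarse}
\end{equation}
No property of the bands has been used.

To extract an {\it intraband sum rule}, let $\Sigma$ be the set of $(k,R)$ at which some eigenvalue $E_n$ lies in ${\rm supp}\,\chi$. We call the initial band {\it simple} if, on $\Sigma$, this eigenvalue is nondegenerate and all others are at least a fixed distance $\Delta_0$ from ${\rm supp}\,\chi$. If $U$ is absorbed into $V$, then $\chi$ can be narrow, so only the vicinity of the energy shell is involved. For a simple initial band, $P_n$ agrees on $\Sigma$ with a smooth function $\Pi$ of $\cH_0$, and $E_n+U-E$ extends from $\Sigma$ to a real scalar symbol $K$. Comparing symbols shows that
\begin{equation}
\hat\Pi\psi=\psi+O(\ep),\qquad \hat K\psi=O(\ep).
\label{shell}
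\end{equation}

The symbol in (\ref{coarse}) is now a scalar times $\Pi$. By (\ref{shell}) we may drop $\Pi$. We may also replace $E$ by $E_n+U$, because this changes the scalar by a smooth multiple of $K$. A scalar symbol is quantized as the ordinary Weyl operator $a(p,\ep r)$, so its expectation value is an average over the ordinary Wigner function $W(r,k)$ of $\psi$. Take a fixed window $w_0$ that equals 1 near zero and is supported in $|\omega|<\Delta_0$. Using (\ref{Bloch}), we obtain
\begin{equation}
S^{ij}[w_0]=\int d^dr\,d^dk\;W\,\chi^2(E_n)\,\partial_i\partial_jE_n+O(\ep).
\label{intra}
\end{equation}

We come now to the {\it frequency-resolved sum rules}, in which the window may shrink with $\ep$. After subtracting a multiple of a fixed window, we may assume that $w(0)=0$ and that $w$ is supported in a fixed compact interval $I$. For a resolution $\Gamma\le1$, define
\begin{equation}
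g(\omega)=\int dt\,\tilde g(t)\,e^{-i\omega t},\qquad
\|w\|_\Gamma=\int dt\,|\tilde g(t)|\,(1+\Gamma|t|)^{3m_0+3}.
\end{equation}
A bump of unit height and width $\Gamma$, centered at $\omega_c$ with $|\omega_c|\ge2\Gamma$, has $\|w\|_\Gamma\le C/|\omega_c|$. This is the size of the largest oscillator strength available at that frequency. Let $\chi_1$ be a cutoff equal to 1 near ${\rm supp}\,\chi+I$. We call the final bands simple if, on $\Sigma$, every eigenvalue in ${\rm supp}\,\chi_1$ is nondegenerate and at least $\Delta_0$ from all others. From the local band structure we form
\begin{equation}
{\cal F}^{ij}_w=2\sum_{nn'n''}\chi(E_n)\chi(E_{n''})\,P_nv^iP_{n'}v^jP_{n''}\;
g\Big(E_{n'}-\frac{E_n+E_{n''}}2\Big).
\label{F}
\end{equation}
We shall prove that
\begin{equation}
\Big|S^{ij}[w]-{\rm Re}\,\langle\psi|\hat{\cal F}^{ij}_w|\psi\rangle\Big|\le C\,{\cal E}\,\|w\|_\Gamma
\label{main}
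\end{equation}
whenever ${\cal E}\le1$, where
\begin{equation}
{\cal E}=\begin{cases}
\ep/\Gamma^2 & \text{(i) in every case,}\\
\ep/\Gamma+\ep^2/\Gamma^3 & \text{(ii) for simple initial and final bands,}\\
\ep^{2/3}/\Gamma & \text{(iii) for $V=V(r)$, $A=0$, and arbitrary bands.}
\end{cases}
\label{cases}
\end{equation}

The three proofs share a first step. Let $\zeta$ be a smooth nondecreasing function that is the identity up to an energy above the supports of $\chi$ and $\chi_1$, and is constant at high energy. Define the bounded symbols
\begin{equation}
h_0=\zeta(\cH_0),\quad h=h_0+U,\quad b^j=\chi_1(\cH_0)v^j\chi(\cH_0),\quad
M_t=e^{ith_0/2}\,b^{i\dagger}e^{-ith_0}\,b^je^{ith_0/2}.
\end{equation}
Then ${\cal F}^{ij}_w=2\int dt\,\tilde g(t)M_t$, so (\ref{F}) is smooth even where bands cross. Choose a cutoff $\chi_3$, equal to 1 on $E+I$, with $\chi_1(\cH_0)\chi_3(\cH)=\chi_3(\cH)$. Comparing symbols gives, up to $O(\ep)$,
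\[
\chi_3(H)v^j\psi=\chi_3(H)\hat b^j\psi,\qquad
\hat h\chi_3(H)=\chi_3(H)H,\qquad
\chi_3(H)=\chi_3(\hat h),\qquad \hat h\psi=E\psi .
\]
We use here, and repeatedly below, Duhamel's inequality
$\|e^{-itH_1}J-Je^{-itH_2}\|\le|t|\,\|H_1J-JH_2\|$.
Since $\chi_3=1$ on the support of $g(\,\cdot-E)$, it yields
\begin{equation}
S^{ij}[w]=2\,{\rm Re}\int dt\,\tilde g(t)\big[{\cal C}(t)+O(\ep\jt)\big],\qquad
{\cal C}(t)=\langle\psi|e^{it\hat h/2}\,\hat b^{i\dagger}e^{-it\hat h}\,\hat b^je^{it\hat h/2}|\psi\rangle,
\label{corr}
\end{equation}
where $\jt=1+|t|$. It remains to compare ${\cal C}(t)$ with $\langle\psi|\hat M_t|\psi\rangle$.

Case (i) is immediate. The symbol $e^{-ith}$ has scale $\jt$. For $\ep\jt^2\le1$ the product rule gives $(i\partial_t-\hat h)\Op(e^{-ith})=O(\ep\jt)$, and hence $e^{-it\hat h}=\Op(e^{-ith})+O(\ep\jt^2)$. Multiplying the five factors in (\ref{corr}), in whose symbols $U$ cancels, we find ${\cal C}(t)=\langle\psi|\hat M_t|\psi\rangle+O(\ep\jt^2)$. At longer times we bound $\hat M_t$ by (\ref{CV}). Integration against $\tilde g$ proves (i).

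In case (ii), write $b^j=\sum_{n'}P_{n'}b^j$. Each term is smooth, and $E_{n'}-E_n$ extends from its support to a real scalar symbol $\Delta_{n'}$. We have $(h-E)P_{n'}b^j=P_{n'}b^j(K+\Delta_{n'})$. With $a_{n'}=b^{i\dagger}P_{n'}b^j$, Duhamel's inequality gives
\begin{equation}
{\cal C}(t)=\sum_{n'}\langle\psi|\hat a_{n'}e^{-it(\hat K+\hat\Delta_{n'})}|\psi\rangle+O(\ep\jt),
\qquad M_t=\sum_{n'}a_{n'}e^{-it\Delta_{n'}} .
\label{simple}
\end{equation}
We treat each term separately and drop its index. Double commutators of operators with scalar symbols are $O(\ep^2)$. The error of the symmetric product formula is at most $|t|^3$ times the sum of the norms of the two double commutators \cite{Suzuki}, so
\begin{equation}
e^{-it(\hat K+\hat\Delta)}=e^{-it\hat K/2}e^{-it\hat\Delta}e^{-it\hat K/2}+O(\ep^2|t|^3).
\end{equation}
Both $\hat K\psi$ and $\hat K\hat a^\dagger\psi$ are $O(\ep)$. The two outer factors may therefore be omitted at a cost $O(\ep|t|)$.

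To replace $e^{-it\hat\Delta}$ by its symbol we need a bound better than (\ref{CV}). For $a$ of scale 1 and $\ep|t|$ below a small constant,
\begin{equation}
\|\Op(a\,e^{-it\Delta})\|\le C .
\label{osc}
\end{equation}
This is a case of a known estimate \cite{AF}, and a short proof is as follows. Take coherent states centered at points $X$ and $X'$ of $(k,R)$ space, and let $\Omega$ be the symplectic matrix. Up to a phase, the matrix element between them is the average of $a\,e^{-it\Delta}$ times a plane wave of wave vector $\Omega(X-X')/\ep$, taken over a Gaussian of width $\ep^{1/2}$ about $\bar X=(X+X')/2$. In units of that width, all second and higher derivatives of $t\Delta$ are $O(\ep|t|)$. Integration by parts bounds the matrix element, for every $l$, by
\[
C_l\big(1+\ep^{-1/2}|\Omega(X-X')-\ep t\nabla\Delta(\bar X)|\big)^{-l}.
\]
The vector inside is a bi-Lipschitz function of either $X$ or $X'$. Schur's test, with the measure $dX/(2\pi\ep)^d$, then gives (\ref{osc}).

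In the Moyal product of a symbol of scale 1 with $e^{-it\Delta}$, the term of order $l$ is $(\ep\jt)^l$ times a symbol of the type in (\ref{osc}). For $\jt\le\ep^{-2/3}$, a remainder of high order is negligible by (\ref{CV}). The Poisson bracket of $\Delta$ with $e^{-it\Delta}$ vanishes, so $(i\partial_t-\hat\Delta)\Op(e^{-it\Delta})=O(\ep^2\jt^2)$. Hence
\begin{equation}
\hat a\,e^{-it\hat\Delta}=\Op(a\,e^{-it\Delta})+O(\ep\jt+\ep^2\jt^3).
\end{equation}
At longer times we use (\ref{osc}) as far as it applies. Beyond that we use (\ref{CV}), noting that there $\ep t^2\le C\ep^2|t|^3$. This proves (ii).

When the initial band is simple, the rule takes a more familiar form. In that case $M_t=({\rm Tr}\,M_t)\Pi$. The factor $\Pi$ can be removed by (\ref{shell}) and the product estimates just given; in case (iii) nothing depends on $R$, and the product is exact. Adding (\ref{intra}), we find for a general window
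\begin{equation}
S^{ij}[w]\simeq\int d^dr\,d^dk\;W\chi^2(E_n)\Big[w(0)\,\partial_i\partial_jE_n+2w'(0)\,\partial_iE_n\partial_jE_n+\sum_{n'\ne n}f^{ij}_{nn'}\,w(E_{n'}-E_n)\Big].
\label{scalar}
\end{equation}
The error is at most $C\ep|w(0)|+C{\cal E}\|w-w(0)w_0\|_\Gamma$, with any applicable ${\cal E}$ from (\ref{cases}). If the bands occupy disjoint energy ranges throughout the sample, a fixed window can select one whole band. Equation (\ref{scalar}) then reduces to the average of $\partial_i\partial_jE_n$ or of $f^{ij}_{nn'}$, with error $O(\ep)$. These are the rules of Ref.~\cite{Geller}, whose midpoint prescription for the composition is Weyl ordering.

Other partial sum rules have been obtained within effective-mass models \cite{EMA}, for the Drude weight of bounded samples \cite{BR}, and for interacting flat bands \cite{Mao}; they concern integrated strengths. Gradient expansions for isolated bands or groups of bands are well developed \cite{PST}, and graded crystals have recently been studied anew \cite{graded}. The closest relative of (\ref{scalar}) is the semiclassical Franck-Condon formula for two molecular energy surfaces \cite{Lax}, whose quantum corrections were studied by H\"upper and Eckhardt \cite{HE}. The $\ep^2t^3$ term in (ii) is the one responsible for the Franz-Keldysh effect \cite{Aspnes}. Case (ii) is thus a controlled solid-state version of known ideas. Case (iii) is of a different nature, because at a conical crossing adiabaticity is lost within a time $\ep^{-1/2}$. Work on crossings, such as Ref.~\cite{crossings}, makes assumptions about their geometry, and I know of no earlier estimate of an optical spectrum that passes this time uniformly in the band structure.

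In case (iii) the operator (\ref{F}) is diagonal in $k$ and does not contain $U$. The rule is therefore a {\it principle of spectroscopic stability} \cite{CS,Geller} for the spectrum itself, and not only for its integral. The physical reason is that a stationary state can remain near a crossing only where the force is weak, while a strong force sweeps it through quickly. We make this precise by proving that
\begin{equation}
\big|{\cal C}(t)-\langle\psi|M_t|\psi\rangle\big|\le C\gamma\jt,\qquad \gamma\equiv1/T\equiv\ep^{2/3},
\label{stab}
\end{equation}
for all $t$. Together with (\ref{corr}), this gives (iii). There are three steps: a reduction to uniform fields, a bound along one trajectory, and a virial estimate.

For the first step, let $\phi$ be a real normalized Gaussian of width $T$. Define an isometry by $(J\psi)(r,z)=\phi(r-z)\psi(r)$, and put $\xi=r-z$ and $\pi=-i\nabla_z$. Then $Ja(k)=a(k+\pi)J$ for a symbol independent of $R$, while $\||\pi|^lJ\|\le C\gamma^l$ and $\||\xi|^lJ\|\le CT^l$. Let
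\[
F=-\nabla_zU(\ep z),\qquad Q=\nabla_z\nabla_zU(\ep z),\qquad
{\sf h}=h_0(k)+U(\ep z)-F\cdot\xi ,
\]
so that $F=O(\ep)$ and $Q=O(\ep^2)$. Taylor expansion of $h_0$ and $U$ shows that $\Psi=J\psi$ satisfies
\begin{equation}
\big\|\big({\sf h}+\nabla h_0\cdot\pi+\tfrac12\xi\cdot Q\xi-E\big)\Psi\big\|\le C(\ep+\gamma^2+\ep^3T^3)\le C\ep .
\label{lift}
\end{equation}
Stopping one order earlier, we see that for $|q|\le\gamma$ the isometry $e^{iq\cdot r}J$ intertwines $\hat h$ with ${\sf h}$ up to $O(\gamma)$. To the same accuracy it commutes with $h_0$, $b^j$, and $b^{i\dagger}$. Thus $\Psi_q=e^{iq\cdot r}\Psi$ obeys
\begin{equation}
\|({\sf h}-E)\Psi_q\|\le C\gamma,\qquad
{\cal C}(t)-\langle\psi|M_t|\psi\rangle=\langle\Psi_q|D(0)|\Psi_q\rangle+O(\gamma\jt),
\label{red}
\end{equation}
where
\[
D(s)=B^i(s+t/2)^\dagger B^j(s-t/2)-e^{is{\sf h}}M_te^{-is{\sf h}},\qquad
B^j(s)=e^{is{\sf h}}b^je^{-is{\sf h}} .
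\]
These operators are diagonal in $k$ and $z$. By the acceleration theorem, $e^{is{\sf h}}a(k)e^{-is{\sf h}}={\cal U}(s)^\dagger a(k+Fs)\,{\cal U}(s)$, where $i\dot{\cal U}=h_0(k+Fs)\,{\cal U}$ and ${\cal U}(0)=1$. From here on a dot denotes $d/ds$ along the line $k+Fs$.

For the second step we need a measure of how strongly the bands interact along this line. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $h_0$. There is a fixed $N$ such that $\lambda_n=\zeta(\infty)$ for all $n>N$. The sum $\lambda_1+\cdots+\lambda_n$ is the minimum of ${\rm Tr}\,\Theta h_0(k)$ over projectors $\Theta$ of rank $n$, and $h_0$ has bounded second derivatives. Hence, for a sufficiently large constant $c_0$, the functions
\begin{equation}
\kappa_n(k)=\tfrac12c_0k^2-(\lambda_1+\cdots+\lambda_n),\qquad 0\le n\le N,
\end{equation}
are {\it convex}. Put $\kappa=\sum_n\kappa_n$. Then $\ddot\kappa$ is a positive measure, with point masses where bands cross at different slopes. Since $\lambda_n=\kappa_{n-1}-\kappa_n$ for $n\le N$, we have $|\ddot\lambda_n|\le\ddot\kappa$. Where $\lambda_{n+1}>\lambda_n$, perturbation theory also gives
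\begin{equation}
\ddot\kappa\ \ge\ \ddot\kappa_n\ \ge\ 2\sum_{l\le n<l'}\frac{|(\dot h_0)_{ll'}|^2}{\lambda_{l'}-\lambda_l}\ \ge\ (\lambda_{n+1}-\lambda_n)\,\|\dot\Theta_n\|^2,
\label{convex}
\end{equation}
where $\Theta_n$ projects onto the lowest $n$ bands. The sum here is essentially the oscillator strength across the $n$th gap, for polarization along $F$.

Consider an interval of length $\tau$, with $|t|\le\tau\le T$, and choose its center as the origin of $s$. Let $\delta=\tau^2\int_{-2\tau}^{2\tau}\ddot\kappa\,ds$. We claim that the integral over any subinterval satisfies
\begin{equation}
\Big\|\int D(s)\,ds\Big\|\le C|t|\,(1+\delta).
\label{line}
\end{equation}

To see this, let $\ell_n(s)$ be the linear function that agrees with $\lambda_n$ at $s=\pm2\tau$, so that $|\lambda_n-\ell_n|\le\delta/\tau$. The difference $\ell_{n+1}-\ell_n$ is nonnegative at both ends. On $|s|\le\tau$ it therefore lies between $\frac12$ and $\frac32$ of its central value. Call the $n$th gap open if that value is at least $6(1+\delta)/\tau$. An open gap has $\lambda_{n+1}-\lambda_n\ge(1+\delta)/\tau$ on $|s|\le\tau$, and (\ref{convex}) with the Schwarz inequality gives $\int_{-\tau}^{\tau}\|\dot\Theta_n\|\,ds\le\sqrt2$. The open gaps divide the spectrum into at most $N+1$ clusters, with projectors $\Pi_\alpha(s)$. Let $\ell_\alpha$ be any one of the linear functions belonging to cluster $\alpha$. Then, on $|s|\le\tau$,
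\begin{equation}
\|(h_0-\ell_\alpha)\Pi_\alpha\|\le C(1+\delta)/\tau,\qquad \int\|\dot\Pi_\alpha\|\,ds\le C .
\label{cluster}
\end{equation}
This is a quantitative analog of the Motzkin-Taussky theorem, according to which a Hermitian pencil with linear eigenvalues is commutative \cite{MT}.

Now put $\theta_\alpha(s)=\int_0^s\ell_\alpha\,ds'$ and $Y_\alpha=e^{i\theta_\alpha}\Pi_\alpha{\cal U}$. Since $\dot Y_\alpha=e^{i\theta_\alpha}[\dot\Pi_\alpha-i(h_0-\ell_\alpha)\Pi_\alpha]\,{\cal U}$, the total variation of $Y_\alpha$ is at most $C(1+\delta)$. The same is true of the bounded operators $Z^j_{\alpha'\alpha}=Y_{\alpha'}^\dagger b^jY_\alpha$, in terms of which
\[
B^j(s)=\sum_{\alpha\alpha'}e^{i(\theta_{\alpha'}-\theta_\alpha)}Z^j_{\alpha'\alpha}.
\]
In the first term of $D(s)$, replace $Z(s\pm t/2)$ by $Z(s)$. In the second, replace $h_0$ in the exponents of $M_t$ by $\sum_\alpha\ell_\alpha\Pi_\alpha$. Each replacement changes the integral by at most $C|t|(1+\delta)$. The phases $\theta_\alpha$ are exactly quadratic, and $Y_\alpha Y_{\alpha'}^\dagger=0$ for $\alpha\ne\alpha'$, so what remains is
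\begin{equation}
\sum_{\alpha\alpha'\alpha''}\big(e^{i(\dot\ell_\alpha-\dot\ell_{\alpha''})t^2/8}-1\big)\int ds\;e^{i\vartheta(s)}\,(Z^{i}_{\alpha'\alpha})^\dagger Z^j_{\alpha'\alpha''},
\end{equation}
with $\vartheta=\theta_\alpha-\theta_{\alpha''}+\frac t2(\ell_\alpha+\ell_{\alpha''})-t\ell_{\alpha'}$. The second derivative $\ddot\vartheta=\dot\ell_\alpha-\dot\ell_{\alpha''}$ is constant, and the prefactor has modulus at most $|t|\,|\ddot\vartheta|^{1/2}$. If $\ddot\vartheta\ne0$, the Fresnel integral of $e^{i\vartheta}$ over any interval is at most $C|\ddot\vartheta|^{-1/2}$. One integration by parts against $Z^\dagger Z$ proves (\ref{line}).

Define $\delta_T(k,z)=T^2\int_{-3T}^{3T}\ddot\kappa\,ds$, and divide $[0,T]$ into $l$ equal parts. Their values of $\delta$ add up to at most $5\delta_T/l^2$. Choosing $l=\lceil(1+\delta_T)^{1/3}\rceil$ and summing (\ref{line}), we get
\begin{equation}
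\Big\|\int_0^{s'} D(s)\,ds\Big\|\le C|t|\,(1+\delta_T)^{1/3},\qquad 0\le s'\le T .
\label{long}
\end{equation}
If $|t|>T/l$, this holds trivially because $D$ is bounded. The operator $\Xi=\int_0^T(1-s/T)D(s)\,ds$ is an average of these integrals and obeys the same bound. Moreover,
\[
D(0)=\gamma\int_0^TD(s)\,ds-i[{\sf h}-E,\Xi].
\]
The first relation in (\ref{red}) therefore gives
\begin{equation}
|\langle\Psi_q|D(0)|\Psi_q\rangle|\le C\gamma|t|\,\langle\Psi_q|1+\delta_T|\Psi_q\rangle^{1/2}.
\label{almost}
\end{equation}

Near a crossing $\delta_T$ can be as large as $\ep^{-1/3}$. The third step is to show that its mean value is nevertheless bounded. We average over $q$ with a smooth even probability density $\eta$ of width $\gamma$, supported in $|q|\le\gamma$. Since $\Psi_q$ is $\Psi$ translated in $k$,
\begin{equation}
\int d^dq\,\eta(q)\langle\Psi_q|\delta_T|\Psi_q\rangle=T^2\int_{-3T}^{3T}{\cal Y}(s)\,ds,\qquad
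{\cal Y}(s)=\langle\Psi|F\cdot G(k+sF)F|\Psi\rangle ,
\label{mean}
\end{equation}
where $G$ is the Hessian of $\eta*\kappa$. We have $G=c_1+\nabla\nabla\Phi$, where $c_1=(N+1)c_0$ and $\Phi$ is the convolution of $\eta$ with a periodic Lipschitz function. Thus $|\nabla\Phi|\le C$ and $0\le G\le CT$.

We apply the virial theorem with a multiplier built from this convex function, in the spirit of Morawetz \cite{Morawetz}. For fixed $|s|\le3T$, let
\[
a(k,z)=F\cdot\nabla\Phi(k+sF),\qquad u\equiv\nabla_ka=(G-c_1)F,\qquad \nabla_za=-Q\nabla\Phi-sQu .
\]
Since $a=O(\ep)$, its commutator with the operator in (\ref{lift}) has expectation value $O(\ep^2)$ in $\Psi$. Evaluating that commutator exactly, we find
\begin{equation}
\langle\Psi|F\cdot u|\Psi\rangle=\langle\Psi|\nabla h_0\cdot Q\nabla\Phi|\Psi\rangle
+{\rm Re}\,\big\langle Q(\xi+s\nabla h_0)\Psi\big|u\Psi\big\rangle+O(\ep^2).
\end{equation}
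The left side is ${\cal Y}+O(\ep^2)$, and the first term on the right is $O(\ep^2)$. In the second term, $\|Q(\xi+s\nabla h_0)\Psi\|\le C\ep^2T$. The positivity of $G$ implies $G^2\le CTG$, so $\|u\Psi\|\le C(T{\cal Y})^{1/2}+C\ep$. Because $\ep^2T^3=1$, we arrive at ${\cal Y}\le C\ep^2+C\ep\,{\cal Y}^{1/2}$, and hence
\begin{equation}
{\cal Y}(s)\le C\ep^2 .
\end{equation}
The mean value (\ref{mean}) is therefore bounded. Averaging (\ref{red}) and (\ref{almost}) over $q$ proves (\ref{stab}), and completes the proof of (\ref{main}).

Neither the dimension nor the band structure was restricted in this argument. Case (iii) therefore applies also to any fixed number of electrons with a smooth pair interaction depending on $\ep(r_1-r_2)$. Their configuration space is a crystal of higher dimension, in which band crossings are unavoidable. The constant $C$ then depends on the number of electrons.

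We next show that the three thresholds cannot be lowered for the class of states (\ref{state}). The examples are one dimensional, with $A=0$ and $V=2\mu(\ep x)\sin2x$, where $\mu$ is small. Consider functions of the form
\[
\varphi_1\cos x+\varphi_2\sin x-\tfrac14\mu\,(\varphi_1\sin3x-\varphi_2\cos3x).
\]
Substitution shows that $H-\frac12$ and $v$ act on the envelope $(\varphi_1,\varphi_2)$ as
\begin{equation}
{\cal D}=\mu\sigma_x+p\,\sigma_y+U\qquad\text{and}\qquad\sigma_y ,
\end{equation}
respectively. If $\mu$, $p$, and $U$ are $O(\ep^{1/2})$ on the envelope, the errors are $O(\ep)$ for $H$ and $O(\ep^{1/2})$ for $v$.

For case (i) we take a graded band inversion \cite{inversion}. Let $U=0$, and let $\mu(R)$ be odd, nondecreasing, and equal to $R$ near zero. We add $2\mu^2\cos^4x-\ep\mu'\cos^2x$ to $V$, a change of order $\ep$ on the states of interest. Then
\[
\psi\propto\cos x\,\exp\Big[-2\int_0^x\mu(\ep x')\cos^2x'\,dx'\Big]
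\]
is an exact bound state with $E=\frac12$. Its envelope is $(e^{-\ep x^2/2},0)$ to leading order. Applying $\sigma_y$ gives an eigenvector of ${\cal D}^2$ with eigenvalue $2\ep$, so the true spectrum consists asymptotically of two lines at $\omega=\pm\sqrt{2\ep}$.

The local Hamiltonian, on the other hand, is $R\sigma_x+k\sigma_y$, with $k$ measured from the zone boundary. Writing $\rho^2=k^2+R^2$, we find that the upper diagonal element of $M_t$ is $(k^2+R^2\cos2\rho t)/\rho^2$. This is to be averaged with the weight $e^{-\rho^2/\ep}$, which produces a continuum. Take a nonnegative bump supported in $\frac14\sqrt\ep<\omega<\sqrt\ep$. Then $S[w]=o(\ep^{-1/2})$, whereas $\langle\psi|\hat{\cal F}_w|\psi\rangle$ is of order $\ep^{-1/2}$. At $\Gamma=\ep^{1/2}$ the error is thus comparable to $\|w\|_\Gamma$.

For case (ii) we take $\mu(R)>0$ and shift the energy at each $R$ so that the bottom of the second band is flat. Let $c=\partial_RE_1\ne0$ be the slope of the top of the first band at $R=0$. Let $\psi$ be the sum of two Gaussian packets in the second band, centered at $x=0$, with width $T$ and momenta $k=\pm\frac12c\,\ep^{1/3}$. It obeys (\ref{state}) with $E=E_2(0)+\frac18c^2\ep^{2/3}E_2''$, where primes denote $k$ derivatives at the band edge.

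In the term $n'=1$ of (\ref{simple}), at $t=T$, we may replace $E_1$ by its quadratic Taylor polynomial with error $O(\ep T)$. The propagator of a quadratic Hamiltonian is known exactly. For $k,R=O(\ep^{1/3})$ its symbol is $\exp(-iTE_1-ic^2E_1''/24)$, up to $o(1)$. The factor $e^{-iTcR}$ averages to zero over each packet, but it matches the interference fringes of $W$ at $k=0$. The exact and local correlation functions are therefore both of order 1, and their ratio tends to
\begin{equation}
\exp\big[ic^2\big(\tfrac18E_2''-\tfrac1{24}E_1''\big)\big].
\end{equation}
This differs from 1 for small $c$, since $E_1''<0<E_2''$. Let $g$ be $\cos\omega T$ or $\sin\omega T$, multiplied by a fixed cutoff around the transition frequency. For one of these windows the error at $\Gamma=\ep^{2/3}$ is comparable to $\|w\|_\Gamma$.

For case (iii) we take a shallow well in a narrow-gap crystal. Let $U=R^2/2$ near zero, and let $\mu=\ep^\nu$ be constant, with $\frac12<\nu<\frac23$. Put $\lambda=\ep\mu^{-3/2}$ and $p=\mu\lambda^{1/2}q$, so that ${\cal D}/\mu=\sigma_x+\lambda^{1/2}q\,\sigma_y-\frac12\lambda\,\partial_q^2$. Eliminating the $\sigma_x=-1$ component at eigenvalue $1+\lambda e$ gives the formal equation
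\begin{equation}
\big[-\tfrac12\partial_q^2+q\,(2+\lambda e+\tfrac12\lambda\partial_q^2)^{-1}q\big]\varphi=e\,\varphi .
\end{equation}
Expanded in $\lambda$, this is a harmonic oscillator with polynomial perturbations, and it is solved to every order by polynomials times a Gaussian. Since $\lambda$ is a positive power of $\ep$, a finite order gives two lowest states, $\psi$ and $\psi_1$, that obey (\ref{state}). Their spacing is $\omega_0\simeq\mu\lambda$, and $|\langle\psi_1|v|\psi\rangle|^2\simeq\lambda/2$.

Let $w\ge0$ be a bump supported in $(\frac12\omega_0,\frac32\omega_0)$, with $w(\omega_0)=1$. Then $g(H-E)\psi_1=[\psi_1+O(\mu^{1/2})]/\omega_0$, and $\mu\ll\lambda$. The Schwarz inequality gives
\[
S[w]\ \ge\ \frac{2|\langle\psi_1|g(H-E)|v\psi\rangle|^2}{\langle\psi_1|g(H-E)|\psi_1\rangle}\ \simeq\ \frac1\mu .
\]
But ${\cal F}_w=0$, because every nonzero frequency in (\ref{F}) is at least of order $\mu\gg\omega_0$. If $\ep^{2/3}$ in (iii) could be replaced by $\ep^\beta$ with $\beta>\frac23$, then for $\nu$ near $\frac23$ we would have $1/\mu\le C\ep^\beta/\omega_0^2$. This requires $\beta\le2-2\nu$, a contradiction. The crystal varies with $\ep$ in this example, so the optimality concerns bounds that are uniform in the band structure, as ours is.

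Finally, we use the new rules to find a line shape. Consider a three-dimensional uniform crystal with a simple band whose minimum, at $k=0$, has an isotropic mass $m^*$. A shallow applied well, equal to $\frac12m^*\omega_0^2r^2$ near its center, has $\omega_0\propto\ep$. Its effective-mass ground state obeys (\ref{state}) and has a momentum distribution proportional to $\exp(-k^2/m^*\omega_0)$. Suppose that two final bands meet at $k=0$, at an energy $\Delta$ above the minimum, with the Hamiltonian $\Delta+v_0\,k\cdot\sigma+O(k^2)$. Let $f_0$ be the total Bloch oscillator strength to this pair at $k=0$.

The projectors onto the two branches are $\frac12(1\pm k\cdot\sigma/|k|)$ to leading order, so after the angular average each branch receives $f_0/2$. Equation (\ref{scalar}) then gives
\begin{equation}
\frac{df}{d\omega}=\frac{2f_0}{\sqrt\pi}\,\frac{(\omega-\Delta)^2}{\Gamma_0^3}\,
e^{-(\omega-\Delta)^2/\Gamma_0^2},\qquad \Gamma_0=v_0\sqrt{m^*\omega_0}.
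\end{equation}
The line is a doublet with a node at its center. Its width is of order $\ep^{1/2}$, so (i) does not resolve it, and (ii) does not apply. Case (iii) establishes it, in smooth windows of width comparable to $\Gamma_0$, with an error $O(\ep^{1/6})$. A band-resolved sum rule could supply only the area $f_0$.

How much of the spectrum of a nanostructure can be obtained without solving for any final state? For smooth modulations, the initial state and the bulk band structure determine all of it that is coarser than the thresholds in (\ref{cases}). Abrupt interfaces, unscreened Coulomb singularities, and alloy disorder on the atomic scale lie outside our assumptions and remain to be treated.

\end{document}
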